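# Classification of del Pezzo surfaces of index four and six up to deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that del Pezzo surfaces with quotient singularities fall into exactly 34 $\mathbb Q$-Gorenstein deformation families when $4K$ is Cartier, and into exactly 91 when $6K$ is Cartier.

## 1. Introduction

### 1.1. Main theorem

All varieties are complex. By a *del Pezzo surface* we mean a projective surface $X$ with quotient singularities and $-K_X$ ample. Its *index* is the least $r>0$ for which $rK_X$ is Cartier.

Classification by the index has so far reached $r=3$. We treat $r=4$ and $r=6$ up to $\mathbb Q$-Gorenstein deformation, with no assumption on the Picard number or on the singular points.

A *family* is an equivalence class of del Pezzo surfaces under $\mathbb Q$-Gorenstein deformation. Its *basket* is the collection of singular points of a general member. The following points occur:
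$$R_k=\tfrac1k(1,1)\quad(k=3,6,8,12),\qquad B=\tfrac18(1,5),\qquad W=\tfrac1{24}(1,19).$$
We write $H_{k,l}$ for the family of the general hypersurface $xy=f_{k+l}(u,v)$ in $\mathbb P(1,1,k,l)$. Its basket is $R_k+R_l$.

**Theorem 1.1.**

1. *The del Pezzo surfaces with $4K$ Cartier lie in exactly 34 families. These are the 10 families of smooth del Pezzo surfaces, 14 families with basket $R_8$, the family $H_{8,8}$, and Nos. 1–9 of Table 1.*
2. *The del Pezzo surfaces with $6K$ Cartier lie in exactly 91 families. These are the 10 smooth families, 29 families with basket a positive multiple of $R_3$, 12 with basket $R_6$, 18 with basket $R_{12}$, the families $H_{3,6},H_{6,6},H_{3,12},H_{6,12},H_{12,12}$, and Nos. 10–26 of Table 1.*

**Table 1.** Families whose basket contains $B$ or $W$

| No. | basket | $K_X^2$ | $\rho(X)$ | $h^0(-K_X)$ | minimal resolution |
|---|---|---|---|---|---|
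| 1 | $B$ | 9/2 | 3 | 5 | $\mathbb F_3:(2_2,3,2_2)$ |
| 2 | $B$ | 9/2 | 3 | 5 | $\mathbb F_1:(2,3_2,2_1)$ |
| 3 | $B$ | 7/2 | 4 | 4 | $\mathbb F_2:(2_2,3_1,2_2)$ |
| 4 | $B$ | 7/2 | 4 | 4 | $\mathbb F_0:(2_1,3_2,2_1)$ |
| 5 | $B$ | 5/2 | 5 | 3 | $\mathbb P^2:(2_2,3_2,2_2)$ |
| 6 | $B$ | 3/2 | 6 | 2 | $\langle2,2\rangle:(3_3),\ 4(1,1)$ |
| 7 | $B$ | 1/2 | 7 | 1 | No. 6 blown up once |
| 8 | $2B$ | 1 | 4 | 1 | $\langle3,3\rangle:2(2,1,2),\ 4(1,1)$ |
| 9 | $3B$ | 1/2 | 2 | 0 | $\langle3,3\rangle:2(2,1,2),\ (1,2,3_1,2,1)$ |
| 10 | $W$ | 8/3 | 1 | 3 | $\mathbb P^2:(2,2_1,2,3,2,2_1,2)$ |
| 11 | $W$ | 5/3 | 2 | 2 | $\langle2,2\rangle:(2_1,2,3_1,2,2_1)$ |
| 12 | $W$ | 5/3 | 2 | 2 | $\langle2,2\rangle:(2,2_1,3,2,2_1),\ (1,1)$ |
| 13 | $W$ | 2/3 | 3 | 1 | $\langle2,2\rangle:(2,1,2),\ (2_1,3_1,2_1),\ (1,1)$ |
| 14 | $W$ | 2/3 | 3 | 1 | $\langle2,2\rangle:(2,1,2),\ (2,3_2,2),\ 2(1,1)$ |
| 15 | $W+R_3$ | 2 | 1 | 2 | $\langle3,2\rangle:(1,2,2,2,3,2_1,2)$ |
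| 16 | $W+R_3$ | 1 | 2 | 1 | No. 15 blown up once |
| 17 | $W+R_6$ | 7/3 | 3 | 3 | $\mathbb P^2:(6,1,2,2,2,3_1,2,2,2_2)$ |
| 18 | $W+R_6$ | 7/3 | 3 | 3 | $\mathbb P^2:(6_2,1,2,2,2,3,2,2_1,2)$ |
| 19 | $W+R_6$ | 4/3 | 4 | 2 | $\langle6,2\rangle:(1,2,2,2,3_1,2,2_1),\ 2(1,1)$ |
| 20 | $W+R_6$ | 4/3 | 4 | 2 | $\langle6,2\rangle:(1,2,2,2,3,2_1,2),\ 3(1,1)$ |
| 21 | $W+R_6$ | 1/3 | 5 | 1 | $\langle2,2\rangle:(2,2,1,6,1,2,2),\ (3_3),\ 2(1,1)$ |
| 22 | $W+R_3+R_6$ | 5/3 | 3 | 2 | $\langle3,6\rangle:(1,2,2,2,3_1,2,2,2,1),\ (1,1)$ |
| 23 | $W+2R_6$ | 4 | 3 | 5 | fibre $(6,1,2,2,2,3,2,2,2,1,6)$ |
| 24 | $W+2R_6$ | 3 | 4 | 4 | No. 23 blown up once |
| 25 | $W+2R_6$ | 2 | 5 | 3 | No. 23 blown up twice |
| 26 | $W+2R_6$ | 1 | 6 | 2 | No. 23 blown up three times |

**Notation 1.2.** The table describes a general member $X$ of each family.

- $(b_1,\dots,b_k)$ is a chain of smooth rational curves with self-intersections $-b_i$. A subscript $p_i$ means that $p_i$ further $(-1)$-curves are attached to the $i$-th curve.
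- $\Sigma:(\cdots)$. Start from two lines on $\mathbb P^2$, from a minimal section and a fibre on $\mathbb F_0$ or $\mathbb F_1$, or from the negative section and two fibres on $\mathbb F_2$ or $\mathbb F_3$. Blow up nodes until the chain $(b_i-p_i)$ appears. Then blow up $p_i$ general points of its $i$-th curve.
- $\langle k,l\rangle:\cdots$. There is a $\mathbb P^1$-fibration with disjoint sections of self-intersections $-k$ and $-l$. Its degenerate fibres are listed, each chain running from the first section to the second. A prefix gives the number of such fibres.
- In No. 23 one blows up a point of $\mathbb F_0$ and then nodes of a fibre through it. The blow-ups in Nos. 7, 16 and 24–26 are at general points.

Recall that a *T-singularity* is a quotient singularity with a $\mathbb Q$-Gorenstein smoothing.

**Corollary 1.3.**

1. *The del Pezzo surfaces of index exactly four lie in exactly 32 families, namely those of Theorem 1.1(1) other than $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$.*
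2. *A del Pezzo surface $X$ of index four has at most three singular points that are not T-singularities. It has three if and only if $|-K_X|=\emptyset$, if and only if it belongs to No. 9. This family contains no toric surface.*

### 1.2. Known results and this work

**1.2.1. Index.** For index one see Hidaka–Watanabe [HW81]. Index two is due to Alexeev–Nikulin [AN06] and Nakayama [Na07], and index three to Fujita–Yasutake [FY17]. The absence of a classification for larger index is noted in [Mi19, §1.2].

These works describe individual surfaces. We follow [ACC16, CH17] in classifying deformation families, and we do not list the special members of each family. Index five is not treated here.

**1.2.2. Prescribed singularities.** Corti–Heuberger [CH17] classify the surfaces with only $R_3$ points, and Cavey–Prince [CP20] those with a single $R_k$ point. We use both results. The baskets made of $R_3$ and $R_6$ points are treated in [CK17, CP20] for surfaces with a toric degeneration. Miura [Mi19] classifies the surfaces with $\frac13(1,1)$ and $\frac14(1,1)$ points and no floating $(-1)$-curve. These deform to smooth surfaces or to those of [CH17]. Our contribution is Table 1 and the completeness of the two lists.

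**1.2.3. Additional structure.** For larger index there are classifications of toric surfaces [KKN10] and of surfaces of Picard number one with a torus action [HHHS22]. Degenerations of smooth del Pezzo surfaces are studied in [HP10, UZ25, MZ26].

### 1.3. Preliminary

We use the following published results.

**Theorem A** ([HP10, Proposition 3.1]; see also [ACC16, Lemma 6]). *There are no local-to-global obstructions to $\mathbb Q$-Gorenstein deformations of a del Pezzo surface.*

**Theorem B** ([CH17]). *The singular del Pezzo surfaces with only $R_3$ points form exactly 29 families.*

**Theorem C** ([CP20, Theorem 1.1]). *For $k\ge5$, the del Pezzo surfaces whose only singular point is $R_k$ form exactly $k+6$ families.*

**Theorem D** ([Ha97, Theorem III.1]). *Let $Y$ be a smooth rational surface with $|-K_Y|\ne\emptyset$. If $Z$ is nef and $-K_Y\cdot Z\ge2$, then $|Z|$ is base point free and $h^1(Y,Z)=0$.*

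Several of our techniques are well established. The degree test for $(-1)$-curves in §3.1 and the use of their incidences to tell surfaces apart appear in [Mi19, Lemma 2.2 and §6]. Anticanonical cycles go back to Looijenga [Lo81]. Zero continued fractions are used in a related way in [UZ25]. The discriminant argument in §5 is that of [HK11].

### 1.4. Plan of the proof

**Step 1: Reduction.** We deform $X$ until its singular points are among the six types above (Section 2).

**Step 2: Links.** A *link* is a $(-1)$-curve on the minimal resolution that meets the exceptional divisor at least twice. Except for $H_{k,l}$, links connect all the singular points (Section 3).

**Step 3: Candidates.** The Hodge index theorem leaves very few kinds of links. They lead either to a $\mathbb P^1$-fibration whose fibres can be listed, or to a birational morphism onto a surface of minimal degree (Sections 4 and 5).

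**Step 4: Construction.** Every candidate exists (Section 6).

**Step 5: Distinction.** Six pairs of rows in Table 1 have the same basket and degree. We show that they are different families (Section 7).

## 2. Reduction to locally rigid surfaces

A $\mathbb Q$-Gorenstein deformation is locally the quotient of an equivariant deformation of the index one cover. Hence the index of a nearby fibre divides that of the special fibre. We call $X$ *locally rigid* if none of its singular points has a non-trivial $\mathbb Q$-Gorenstein deformation.

**Proposition 2.1.** *If $4K_X$ is Cartier, then $X$ deforms to a surface with only $R_8$ and $B$ points. If $6K_X$ is Cartier, then $X$ deforms to a surface with only $R_3$, $R_6$, $R_{12}$ and $W$ points. These surfaces are locally rigid.*

*Proof.* By Theorem A the question is local. Du Val points can be smoothed.

By Brieskorn's list [Br68], the group of a non-cyclic quotient singularity is of one of three kinds:

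- $\mu_m\times G$, with $G$ binary polyhedral and $\gcd(m,|G|)=1$; the index is $m$;
- a group of dihedral type, with index divisible by $4$;
- a group of tetrahedral type, with index divisible by $9$.

So only the indices three and four concern us.

In index three the cover is $x^2+y^2z+z^{q+1}=0$, with $q\ge2$ prime to $3$. Choose $e\in\{0,2\}$ with $e\equiv q+1\pmod 3$ and deform it to $x^2+y^2z+z^e(z^{q+1-e}+t)=0$. In index four the cover is $xy=z^{2q}$, with $q\ge3$ odd. Deform it to $xy=z^2(z^{2q-2}+t)$.

Both deformations are equivariant because $z$ is an eigenvector. The new covers have at most one singular point, of type $A_3$ and $A_1$ respectively. By the same list, the new quotient singularities are cyclic.

A cyclic quotient point of index $r$ is the toric singularity of a cone with primitive generators $(u,r)$ and $(u+w,r)$. It deforms to the point obtained by replacing $w$ by its remainder modulo $r$, and that point is rigid [AK14, ACC16]. If the remainder is zero, the point is smoothed.

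For $r\le2$ nothing remains. For $r=3,4,6$, both $u$ and $u+w$ are congruent to $\pm1$ modulo $r$. So the segment runs from $-1$ to $1$, or from $1$ to $r-1$. The first gives $R_{2r}$. The second gives $R_3$, $B$ and $W$ respectively. ∎

Index one covers are hypersurfaces, so local $\mathbb Q$-Gorenstein deformation spaces are smooth. By Theorem A the moduli stack of del Pezzo surfaces is smooth, and each family is irreducible. In our families the locally rigid members therefore form a connected dense open set. Over this set the singularities are constant and the minimal resolutions vary smoothly. In particular, the basket is an invariant of the family.

In Sections 3–5, $X$ is a singular locally rigid surface as in Proposition 2.1.

## 3. Links and fibrations

### 3.1. Basic properties

Let $\pi:Y\to X$ be the minimal resolution and $D$ its reduced exceptional divisor. The surface $Y$ is rational. Write
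$$L=-\pi^*K_X=-K_Y-\Delta,\qquad \deg C=L\cdot C .$$
Let $N$ be the inverse of minus the intersection matrix of $D$. Its entries are non-negative. The local data are as follows, where $c=K_Y\cdot(D-\Delta)-1$ is computed at a single point.

| point | chain | coefficients of $\Delta$ | diagonal of $N$ | $K_Y\cdot\Delta$ | $c$ |
|---|---|---|---|---|---|
| $R_k$ | $(k)$ | $1-2/k$ | $1/k$ | $(k-2)^2/k$ | $1-4/k$ |
| $B$ | $(2,3,2)$ | $\frac14(1,2,1)$ | $\frac18(5,4,5)$ | $1/2$ | $-1/2$ |
| $W$ | $(2,2,2,3,2,2,2)$ | $\frac16(1,2,3,4,3,2,1)$ | $\frac1{24}(19,28,27,16,27,28,19)$ | $2/3$ | $-2/3$ |

For $B$, the entry of $N$ is $1/4$ between an end and the middle curve, and $1/8$ between the two ends. We have
$$K_X^2=10-\rho(Y)+K_Y\cdot\Delta, \tag{1}$$
$$h^0(X,-K_X)=h^0(Y,-K_Y-D)=1+K_X^2+\sum c. \tag{2}$$
For (2), note that $-K_Y-D=\lfloor L\rfloor$ is $\pi$-nef, so its higher direct image vanishes. Kawamata–Viehweg vanishing on $X$ and Riemann–Roch on $Y$ then give the formula.

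A curve outside $D$ has positive degree, so it is $K_Y$-negative. If its square is negative, it is therefore a $(-1)$-curve $E$, and
$$\deg E=1-\Delta\cdot E>0. \tag{3}$$
We call $E$ a *leaf* if $D\cdot E=1$, and a *link* if $D\cdot E\ge2$.

Let $C,C'$ be divisors on $Y$ with images $C_X,C'_X$ on $X$. Let $e,e'$ be their vectors of intersection numbers with the components of $D$. Then
$$C_X\cdot C'_X=C\cdot C'+e^{t}Ne',\qquad K_X^2\,C_X^2\le(\deg C)^2. \tag{4}$$
The inequality is the Hodge index theorem.

### 3.2. Fibrations

A *fibration* means a $\mathbb P^1$-fibration of $Y$. A fibre of the form $(1,1)$ is *simple*. We use four elementary facts.

**(F1)** The number $\rho(Y)-2$ is the sum, over all fibres, of the number of components minus one.

**(F2)** A configuration that blows down to a smooth rational curve of square zero supports a fibre of some fibration. It cannot be properly contained in a fibre. In particular, the $(-1)$-curves of a non-simple fibre are disjoint.

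**(F3)** A chain as in (F2) is called a *zero chain*. Up to reversal, those of length three, four and five are
$$(1,2,1),\ (2,1,2);\qquad (1,2,2,1),\ (2,1,3,1),\ (3,1,2,2);$$
$$(1,2,2,2,1),\ (2,1,3,2,1),\ (2,2,2,1,4),\ (2,2,1,4,1),\ (2,1,4,1,2),$$
$$(2,3,1,2,3),\ (3,1,2,3,1),\ (1,3,1,3,1),\ (3,1,3,1,3).$$

**(F4)** Let $S,S'$ be disjoint sections. For a fibre $F$, let $m_1,\dots,m_j$ be the multiplicities along the path in $F$ from $S$ to $S'$, and put $\epsilon(F)=\sum 1/(m_im_{i+1})$. Then
$$-S^2-S'^2=\sum_F\epsilon(F).$$
Indeed, both sides vanish on $\mathbb F_n$ and change equally under a blow-up.

**Lemma 3.1.** *Suppose that the minimal resolutions of $X$ and $X'$ arise from the same surface and configuration of curves by blow-ups of the same pattern. This means that each centre is a specified node, a free point of a specified curve, or a free point of the surface. Suppose also that the exceptional divisors correspond. Then $X$ and $X'$ lie in the same family.*

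*In particular, if the horizontal part of $D$ is one section or two disjoint sections, then the weighted dual graph of these sections and the degenerate fibres determines the family.*

*Proof.* The centres vary in an irreducible parameter space. Contracting $D$ over this space gives a deformation that is locally trivial at the singular points. Ampleness of $-K$ is an open condition, so it holds on a connected subset.

For the last assertion, let $S\subset D$ be one of the sections. Contract all components of fibres that do not meet $S$. We reach $\mathbb F_n$ with $n=-S^2$. A section disjoint from $S$ is unique up to automorphism, and the graph prescribes the pattern of blow-ups. ∎

### 3.3. Connectedness by links

**Proposition 3.2.** *Suppose that $D=D_1+D_2$, where $D_1$ and $D_2$ are non-zero and disjoint and no link meets both. Then the basket is $R_k+R_l$, and $X$ belongs to $H_{k,l}$.*

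*Proof.* We first show that some fibration has a horizontal component of $D$. Suppose not. Then $Y$ does not dominate any $\mathbb F_n$ with $n\ge2$, so there is a birational morphism $Y\to\mathbb P^2$. Each blown-up point of $\mathbb P^2$ gives a fibration, and the first exceptional curve over that point is a section. These sections must be $(-1)$-curves, so there are no infinitely near centres. Every component of $D$ then comes from a line through all the centres. Thus $D$ is irreducible, a contradiction.

Choose a fibration in which, say, $D_1$ has a horizontal component. Consider a non-simple degenerate fibre. By (F2), its $(-1)$-curves are adjacent within the fibre only to components of $D$. So all components of $D$ that lie in this fibre or meet it are connected through $D$ and links. They all belong to $D_1$.

It follows that $D_2$ is horizontal. It then meets every fibre, so every degenerate fibre is simple. In such a fibre $D_1$ meets one component and $D_2$ meets the other.

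Contract the components that meet $D_1$. Then $D_2$ becomes a union of negative curves on a Hirzebruch surface, so it is a single section. The same holds for $D_1$. If their squares are $-k$ and $-l$, there are $k+l$ simple fibres by (F4). The projection to $(u:v)$ gives the same graph for $H_{k,l}$, so Lemma 3.1 applies. ∎

**Corollary 3.3.** *If $X$ has no $B$ or $W$ point, then it is covered by Theorem B or C, or it belongs to one of the six families $H_{k,l}$ of Theorem 1.1. If $X$ has a $B$ or $W$ point, then the union of $D$ and all links is connected, and $X$ has no $R_8$ or $R_{12}$ point.*

*Proof.* Every coefficient of $\Delta$ is at least $1/4$ when $4K_X$ is Cartier, and at least $1/6$ when $6K_X$ is Cartier. By (3), no link meets the curve over an $R_8$ or $R_{12}$ point. In the absence of $W$ points the bound $1/6$ improves to $1/3$, and no link meets the curve over an $R_6$ point either. Now apply Proposition 3.2. ∎

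### 3.4. Chains

**Proposition 3.4.** *Suppose that $h^0(-K_X)>0$. Let $\Gamma=\Gamma_1+\dots+\Gamma_k$, with $k\ge3$, be a chain consisting of $D$ and some links. Put $Z=-K_Y-\Gamma$. Then either a link joins $\Gamma_1$ to $\Gamma_k$, or $Z$ is nef.*

*If $Z$ is nef, then $d=Z^2$ equals $h^0(-K_X)-2$, every leaf is orthogonal to $Z$, and the following hold.*

1. *If $d=0$, then $|Z|$ is a fibration with sections $\Gamma_1$ and $\Gamma_k$. One fibre consists of $\Gamma_2,\dots,\Gamma_{k-1}$ and leaves. The other degenerate fibres are simple.*
2. *If $d>0$, the leaves are disjoint. Let $Y\to Y'$ contract them. Then $|Z|$ induces a birational morphism from $Y'$ onto a surface $\Sigma\subset\mathbb P^{d+1}$ of degree $d$. It contracts exactly $\Gamma_2+\dots+\Gamma_{k-1}$, and it maps $\Gamma_1$ and $\Gamma_k$ to two meeting lines.*

*Proof.* Links are fixed components of $|-K_Y-D|$. Hence $h^0(Z)=h^0(-K_X)>0$. By adjunction, $Z\cdot\Gamma_i$ is $1$ for $i=1,k$ and $0$ otherwise.

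Suppose that $Z$ is not nef. Then $Z\cdot E<0$ for some $(-1)$-curve $E$ outside $\Gamma$. So $\Gamma\cdot E\ge2$, and $Z-E$ is effective. The curve $\Gamma+E$ has positive arithmetic genus, so $K_Y+\Gamma+E=E-Z$ is also effective by Riemann–Roch. Thus $E\sim Z$, and $E$ joins $\Gamma_1$ to $\Gamma_k$.

Suppose that $Z$ is nef. Then $-K_Y\cdot Z=d+2$. By Theorem D, $|Z|$ is base point free and $h^0(Z)=d+2$. For $d=0$ it is a pencil of rational curves. For $d>0$ its image is a non-degenerate surface in $\mathbb P^{d+1}$. Such a surface has degree at least $d$, so the morphism is birational.

A leaf $E$ has $Z\cdot E=1-\Gamma\cdot E\le0$, hence $Z\cdot E=0$. Conversely, a negative curve outside $\Gamma$ that is orthogonal to $Z$ is a $(-1)$-curve meeting $\Gamma$ once. It cannot meet a link of $\Gamma$, by (F2) if $d=0$ and by negative definiteness if $d>0$. So it is a leaf. For $d>0$, negative definiteness also shows that the leaves are disjoint. ∎

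By del Pezzo's theorem [EH87], and because it contains lines, $\Sigma$ is the plane, a smooth rational normal scroll, or a cone over a rational normal curve. If $d=1$, the chain on $Y'$ arises from two lines by blowing up nodes.

## 4. Candidates of index four

In this section $X$ has $b\ge1$ points of type $B$ and no others. By (1),
$$K_X^2\ge\tfrac12,\qquad \rho(X)=10-K_X^2-\tfrac52b.$$
We write the $i$-th chain as $A_i+M_i+A_i'$.

### 4.1. Links

**Lemma 4.1.** *Every link $E$ has $D\cdot E=2$. It joins two distinct ends, or it joins an end to the middle curve of another chain. In the latter case $K_X^2=1/2$ and $E_X\equiv-\frac12K_X$.*

*Proof.* By (3) there are three other possibilities:

- $E$ meets one end twice and nothing else, with $\deg E=1/2$ and $E_X^2=3/2$;
- $E$ meets ends three times, with $\deg E=1/4$ and $E_X^2\ge7/8$;
- $E$ meets an end and the middle of the same chain, with $\deg E=1/4$ and $E_X^2=5/8$.

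Each contradicts (4). A link from an end to another middle curve has degree $1/4$ and $E_X^2=1/8$. Then (4) forces $K_X^2=1/2$ and is an equality. ∎

### 4.2. One singular point

**Proposition 4.2.** *If $b=1$, then $X$ lies in one of seven families, with the data of Nos. 1–7.*

*Proof.* By (2), $h^0(-K_X)=K_X^2+1/2$. Apply Proposition 3.4 to $\Gamma=D$.

**Case 1: $Z$ is nef and $d\ge2$.** If $\Sigma$ is a cone, the two lines meet at its vertex. So $Y'=\mathbb F_d$ and the chain on $Y'$ is $(0,d,0)$. This forces $d\le3$ and gives Nos. 1 and 3.

If $\Sigma$ is a smooth scroll, the lines are a directrix and a ruling of $\mathbb F_{d-2}$. Then $Y'$ is the blow-up of their common point, and the chain is $(d-1,1,1)$. Again $d\le3$, and we get Nos. 2 and 4.

**Case 2: $Z$ is nef and $d\le1$.** For $d=1$ the chain on $Y'$ is $(0,1,0)$, which gives No. 5. For $d=0$ the special fibre is $(3_3)$, and (F4) gives four simple fibres. This is No. 6.

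**Case 3: a link $E$ joins the ends.** Here $\deg E=E_X^2=1/2$. So $K_X^2=1/2$ by (4), and $\rho(Y)=10$. The divisor $A_1+2E+A_1'$ is a fibre, and $M_1$ is a bisection. By (F1) there are six more degenerate fibres, all simple. By (3), $M_1$ meets each of their components once.

Contract $E$, then $A_1'$, and one component of each simple fibre. Then $M_1$ becomes a smooth bisection of square $4$ on some $\mathbb F_n$, which forces $n\le1$. Changing the choice in one simple fibre changes the parity of $n$, so we may take $n=1$. Thus $Y$ comes from $\mathbb P^2$, with a smooth conic and a point outside it, by blow-ups of a fixed pattern. This is No. 7.

By Lemma 3.1, each of the seven descriptions gives at most one family. ∎

### 4.3. Several singular points

**Lemma 4.3.** *If $b\ge2$, there is a fibration in which the horizontal part of $D$ consists of two middle curves, both sections.*

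*Proof.* If a link joins ends of different chains, take the fibre $(2,1,2)$ that it forms with them.

Otherwise, by Corollary 3.3, the chains are connected by links from an end to a middle curve. Then $K_X^2=1/2$. The formula for $\rho(X)$ gives $b=3$, so $\rho(Y)=11$.

After renumbering, there are links $E$ and $E'$ joining the third chain to the first and second. By Lemma 4.1, $E_X\cdot E'_X=1/8$. By (4), they are disjoint and meet opposite ends of the third chain. Say $E$ joins $A_3$ to $M_1$, and $E'$ joins $A_3'$ to $M_2$. Then
$$A_1+A_1'+2M_1+4E+2A_3\quad\text{and}\quad A_2+A_2'+2M_2+4E'+2A_3'$$
are fibres of one fibration, in which $M_3$ is a bisection. By (F1) there is another degenerate fibre. It is simple, and by (3) its components are leaves on $M_3$.

Let $G$ be one of these leaves. Then $E+A_3+M_3+A_3'+E'+G$ is a fibre $(1,2,3_1,2,1)$ of the required fibration. ∎

**Proposition 4.4.** *If $b\ge2$, then $X$ belongs to No. 8 or No. 9.*

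*Proof.* Take the fibration of Lemma 4.3, with sections $M_1$ and $M_2$. By (3) they meet different components of each simple fibre. Let $F$ be a non-simple degenerate fibre.

Suppose that a $(-1)$-curve in $F$ meets two other components of $F$. If both are ends, then $F=(2,1,2)$ by (F2). If one is a middle curve, then $F$ has the five-component form displayed above. The linked end then has multiplicity two, although it is adjacent to a section. This is impossible.

Otherwise $F$ consists of one connected part of $D$ with $(-1)$-curves attached. If this part is a single $(-2)$-curve, then $F=(1,2,1)$. One section meets the $(-2)$-curve and the other meets a $(-1)$-curve, so $\epsilon(F)=1$.

If the part is a whole chain, contracting the $(-1)$-curves gives $(1,2,1)$ or $(2,1,2)$. The sections meet $(-1)$-curves of multiplicity one. By (3), these are distinct and are not attached to the middle curve. Hence $F=(1,2,3_1,2,1)$ and $\epsilon(F)=4$.

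Let $\alpha,\beta,\gamma,m$ count the fibres $(2,1,2)$, $(1,2,1)$, $(1,2,3_1,2,1)$ and $(1,1)$. Counting the ends adjacent to the sections, and using (F4), we get
$$2\alpha+\beta=4,\qquad \alpha+\beta+4\gamma+m=6.$$
Therefore $\rho(Y)=8+\alpha+\beta+\gamma$ and $b=2+\gamma$. By (1),
$$K_X^2=\alpha-1-\gamma/2.$$
So $\alpha=2$, $\beta=0$, and $(\gamma,m)$ is $(0,4)$ or $(1,0)$. Lemma 3.1 completes the proof. ∎

## 5. Candidates of index six

In this section $X$ has at least one $W$ point. By Corollary 3.3, the other points are of type $W$, $R_3$ or $R_6$. By (1), $K_X^2\ge1/3$, so (4) gives
$$C_X^2\le3(\deg C)^2. \tag{5}$$
We write a $W$ chain as $w_1+\dots+w_7$. Its *ends* are $w_1$ and $w_7$, and the other five curves are *inner*. The letters $V$ and $U$ denote curves over $R_3$ and $R_6$ points.

### 5.1. Links

**Lemma 5.1.** *A link that meets a $W$ chain has $D\cdot E=2$. It joins an end to a different end, to a curve $V$, or to a curve $U$. Two links of the last kind are disjoint and meet different ends.*

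*Proof.* The other possibilities allowed by (3) are covered by the following table. Each row contradicts (5).

| $E$ meets | $\deg E\le$ | $E_X^2\ge$ |
|---|---|---|
| $w_4$ and an end | 1/6 | 11/24 |
| an inner curve other than $w_4$, and an end | 1/2 | 22/24 |
| an inner curve other than $w_4$, and no end | 1/3 | 11/24 |
| one end at least twice | 2/3 | 52/24 |
| two distinct ends, with $D\cdot E\ge3$ | 1/2 | 22/24 |
| one end once, and curves $V$ twice | 1/6 | 11/24 |

A link from an end to a curve $U$ has degree $1/6$ and $E_X^2=-1/24$. For two such links, (5) applied to $E+E'$ gives $E_X\cdot E'_X\le5/24$. The last assertion now follows from (4). ∎

In particular, a $(-1)$-curve that meets an inner curve is a leaf. This has the following consequence.

$(*)$ *If an inner curve is a section and meets a $(-1)$-curve of a fibre, then that fibre is simple.*

### 5.2. Classification

**Proposition 5.2.** *The surface $X$ lies in one of seventeen families, with the data of Nos. 10–26.*

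*Proof.* In each case below we find finitely many blow-up patterns. By Lemma 3.1, each pattern gives at most one family.

**Case 1: a link $E$ joins $w_1$ to a curve $V$.**

The divisor $V+3E+2w_1+w_2$ is a fibre. The only horizontal component of $D$ is the section $w_3$. Let $F$ be the fibre containing $w_4,\dots,w_7$. By $(*)$, all remaining degenerate fibres are simple. Let $m$ be their number.

Suppose that $F$ contains no link. Contracting its leaves gives a zero chain bounded by $(3,2,2,2)$. By (F3) it is $(1,2,2,1)$ or $(3,1,2,2)$. By (F1) and (1), these give $K_X^2=-m$ and $K_X^2=2-m$ respectively. So only the second occurs, and we get Nos. 15 and 16.

Suppose that $F$ contains a link. Then a link $E'\subset F$ meets $w_7$, and by (F2) no other $(-1)$-curve of $F$ does. Since $F$ cannot properly contain $(2,1,2)$ or $(2,2,1,3)$, the link $E'$ leads to a curve $U$. This curve has no second link in $F$, because $(2,2,1,6,1,2,2)$ is a zero chain.

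So $F$ is the chain $(3,2,2,2,1,6)$ with leaves. Contract the leaves, and then $E',w_7,w_6,w_5$ in turn. At each step (F2) shows that the next of these curves carried no leaf. We must end at $(1,1)$, so $F=(3_1,2,2,2,1,6_1)$ and $K_X^2=5/3-m$.

If $m=1$, then $h^0(-K_X)=1$ by (2). Apply Proposition 3.4 to the chain from $V$ to $U$. As $Z$ cannot be nef, a link joins $V$ to $U$, contrary to (3). Hence $m=0$, and we get No. 22.

From now on no link joins a curve $V$ to an end. By (3), no link joins a curve $V$ to a curve $U$, and none joins two curves $U$. By Corollary 3.3, $X$ has no $R_3$ point.

**Case 2: a link joins two ends, or some curve $U$ meets two links.**

By Lemma 5.1 there is a fibre $F_1$ of the form $(2,1,2)$ or $(2,2,1,6,1,2,2)$. The horizontal part of $D$ consists of two disjoint sections $S$ and $S'$, both inner curves. Each has one neighbour in $D$ outside $F_1$. By $(*)$, these two neighbours lie in one fibre $F_2$, and all other degenerate fibres are simple. In a simple fibre the two sections meet different components.

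Suppose that $S$ and $S'$ lie over different singular points. Then $F_2$ contains a part of each chain. A path in $F_2$ between these parts leaves the first at its end. It reaches another end either directly or through a curve $U$. So $F_2$ properly contains $(2,1,2)$ or $(2,2,1,6,1,2,2)$, contrary to (F2).

Thus $S$ and $S'$ lie in one chain, and $F_2$ consists of the curves between them together with leaves. If $F_1=(2,1,2)$, then by (F3) the fibre $F_2$ is $(2_1,3_1,2_1)$ or $(2,3_2,2)$. Otherwise $F_2=(3_3)$. The numbers of simple fibres follow from (F4). We get Nos. 13, 14 and 21.

In the remaining cases every link joins an end to a curve $U$, and each $U$ meets exactly one link. So there is a single $W$ point, and by Lemma 5.1 there are at most two $R_6$ points.

**Case 3: the basket is $W+2R_6$.**

The chain $(6,1,2,2,2,3,2,2,2,1,6)$ blows down to $(2,1,2)$. It is therefore a fibre, and it contains all of $D$. The other $m$ degenerate fibres are simple, and $K_X^2=4-m$.

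Contract one component of each simple fibre, and contract the long fibre onto one of its two outer curves. We reach $\mathbb F_n$ with $n\le1$, because no component of $D$ is horizontal. The two choices of outer curve differ by an elementary transformation, so one of them gives $\mathbb F_0$. We get Nos. 23–26.

**Case 4: the basket is $W$.**

Apply Proposition 3.4 to $\Gamma=D$. There is no link, so $Z$ is nef. By (1) and (2), $d=K_X^2-5/3$ and $\rho(X)=2-d$. Hence $d\le1$.

For $d=0$ we need a zero chain bounded by $(2,2,3,2,2)$. By (F3) it is $(1,2,2,2,1)$ or, up to reversal, $(2,1,3,2,1)$. With (F4) these give Nos. 11 and 12.

For $d=1$, let $w_j$ be the first exceptional curve of $Y'\to\mathbb P^2$. By symmetry we may assume $j\le4$.

- If $j=2$, the bounds on $w_2^2$ and $w_3^2$ force $w_3$ and $w_4$ to come next. A fourth blow-up on $w_7$ is then needed, and $w_7^2\le-3$.
- If $j=3$, both nodes of $w_3$ are blown up, and $w_3^2\le-3$.

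So $j=4$, and each node of $w_4$ is blown up only once. The chain on $Y'$ is $(2,1,2,3,2,1,2)$, which gives No. 10.

**Case 5: the basket is $W+R_6$.**

Apply Proposition 3.4 to $\Gamma=U+E+w_1+\dots+w_7$, where $E$ is the only link. Then $Z$ is nef and $d=K_X^2-4/3$. There is no leaf on $w_1$, $w_2$ or $w_3$. Indeed, such a leaf would form with $E$ a zero chain orthogonal to $Z$. This is impossible for $d>0$, and it contradicts (F2) for $d=0$.

Contract $E,w_1,w_2,w_3$ on $Y$. We obtain a rational surface $Y_1$ with $K_{Y_1}^2=d+2$, on which $U,w_4,\dots,w_7$ form a chain of five $(-2)$-curves. These curves and $K_{Y_1}$ are linearly independent, so $6\le\rho(Y_1)=8-d$. If $d=2$, they span a finite index sublattice of the unimodular lattice $\operatorname{Pic}Y_1$. Its discriminant has absolute value $6\cdot4$, which is not a square. Hence $d\le1$.

For $d=1$ we need a chain of length five that comes from two lines by blowing up nodes. Up to reversal these are $(2,1,2,2,0)$, $(1,2,1,3,0)$ and $(1,1,3,1,1)$. Only the first is bounded by $(2,2,2,2,2)$. Its two orientations give Nos. 17 and 18.

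For $d=0$, contracting the leaves turns $w_4,w_5,w_6$ on $Y_1$ into $(1,2,1)$ or $(2,1,2)$. With (F4) these give Nos. 19 and 20. ∎

## 6. Constructions of del Pezzo surfaces

**Lemma 6.1.** *Let $D$ be a disjoint union of chains with entries at least $2$ on a smooth rational surface $Y$. Define $\Delta$ and $L$ as in §3.1. Suppose that $L\equiv G\ge0$, that the support of $G$ properly contains $D$, and that every component of $G$ outside $D$ has positive degree. Then a small deformation of $(Y,D)$ is the minimal resolution of a del Pezzo surface together with its exceptional divisor.*

*Proof.* The divisor $L$ is nef, and $L^2=L\cdot G>0$. A curve of degree zero outside $D$ is disjoint from $G$. By adjunction and the Hodge index theorem it is a $(-2)$-curve.

By the base point free theorem for $(Y,\Delta)$, the curves of degree zero can be contracted. This gives a del Pezzo surface whose singular points are those from $D$ and some Du Val points. Smooth the Du Val points by Theorem A, leaving the others unchanged, and take a simultaneous resolution. ∎

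The lemma applies in particular when $D$ is properly contained in a cycle $\Theta\in|-K_Y|$ whose other components are curves of non-negative square or $(-1)$-curves satisfying (3). In that case take $G=\Theta-\Delta$. Such a cycle stays anticanonical if we blow up a node and add the exceptional curve, or if we blow up a smooth point and take the strict transform.

**Proposition 6.2.** *For each row of Table 1, the surface described there has a small deformation that resolves a del Pezzo surface with the stated basket and degree.*

*Proof.* The degrees follow from (1). We verify the hypothesis of Lemma 6.1.

**Nos. 1–5, 10, 17, 18.** Complete the starting configuration to an anticanonical cycle by one smooth rational curve of positive square. On $\mathbb P^2$ take a line. On $\mathbb F_0,\mathbb F_1,\mathbb F_2,\mathbb F_3$ take a section of square $2,3,2,3$ respectively. All centres are nodes or smooth points of the cycle. The link in Nos. 17 and 18 has degree $1/6$.

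**Nos. 6, 8, 11–15, 19–22.** The listed fibres satisfy $\sum\epsilon(F)=k+l$. They can therefore be produced from $\mathbb F_k$ by blow-ups away from the negative section, with a second section of square $-l$. For $\Theta$ take the two sections and the chains of the non-simple fibres. If there is only one such fibre, add a general fibre. The links in $\Theta$ have degree $1/6$, $1/2$ or $2/3$.

**Nos. 7, 16.** In No. 6 or No. 15, blow up a general point of the smooth fibre in $\Theta$. That fibre becomes a link of degree $1/2$.

**Nos. 23–26.** On $\mathbb F_0$ take a fibre $U$ and a general curve $C\in|-K-U|$, so that $C^2=4$. Blow up one point of $U\cap C$. Then blow up nodes of the fibre to reach first $(2,1,2)$ and then the chain of No. 23. Finally blow up $m\le3$ general points of $C$. Then $C^2=3-m\ge0$, and both links have degree $1/6$.

**No. 9.** The listed fibres satisfy $\sum\epsilon(F)=6$, so the surface exists as above. Let $S,S'$ be the sections. Let $F_1,F_2$ be the fibres $(2,1,2)$, with $(-1)$-curves $E_1,E_2$. Let $F_3$ be the third fibre, with leaf $E_3$. Intersecting with $S$ and with all components of fibres shows that
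$$-K_Y\equiv S+S'+(\tfrac12F_1-E_1)+(\tfrac12F_2-E_2)+(F_3-E_3).$$
Subtracting $\Delta$ leaves an effective divisor. Its support consists of $D$ and the two outer $(-1)$-curves of $F_3$, each of degree $1/4$. ∎

## 7. Distinction of del Pezzo surfaces

### 7.1. Rows with the same invariants

The basket and $K_X^2$ are invariants of a family. It remains to separate six pairs of rows.

**Nos. 13 and 14.** In No. 14 the two non-simple fibres are congruent modulo $2\operatorname{Pic}Y$ to $w_1+w_7$ and $w_3+w_5$. So $w_1+w_3+w_5+w_7$ is divisible by two. In No. 13 it is not, because a leaf meets it once. This divisibility is invariant under deformation of $(Y,D)$.

**The other five pairs.** In these rows the divisor $Z$ of Proposition 3.4 is nef, so every leaf is visible in Table 1. For rows of the form $\langle k,l\rangle$, the components of the simple fibres are leaves on the sections. We count leaves in two positions.

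| pair | positions | first row | second row |
|---|---|---|---|
| 1, 2 | ends; middle curve | $(4,0)$ | $(1,2)$ |
| 3, 4 | ends; middle curve | $(4,1)$ | $(2,2)$ |
| 11, 12 | $w_4$; $w_3\cup w_5$ | $(1,0)$ | $(0,1)$ |
| 17, 18 | $w_4$; $U$ | $(1,0)$ | $(0,2)$ |
| 19, 20 | $w_4$; $U$ | $(1,2)$ | $(0,3)$ |

A $(-1)$-curve persists under small deformations, so neither count can decrease. In each pair the two vectors are incomparable. By Sections 4 and 5, every locally rigid surface with the given basket and degree is described by one of the two rows. Hence each row defines an open set of locally rigid surfaces, and the two sets are disjoint. By the connectedness noted in Section 2, they lie in different families.

The same invariants show that the surface given by Proposition 6.2 belongs to the row from which it was built.

### 7.2. Proofs of the main results

*Proof of Theorem 1.1.* The lists are complete by Proposition 2.1, Corollary 3.3 and Propositions 4.2, 4.4 and 5.2. The rows of Table 1 exist and are distinct by Proposition 6.2 and §7.1. With Theorems B and C, the totals are
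$$10+14+1+9=34,\qquad 10+29+12+18+5+17=91.\qquad ∎$$

*Proof of Corollary 1.3.* (1) In each of the 24 families with non-empty basket, the general member has index four. It remains to consider the ten smooth families.

The local indices of a degeneration of $\mathbb P^2$ with quotient singularities are Markov numbers [HP10, Corollary 1.2], and $4$ is not one. On the Milnor fibre of a T-singularity of index four, the canonical class generates the torsion subgroup $\mathbb Z/4$ of $H^2$. So it is not divisible by two, which excludes $\mathbb P^1\times\mathbb P^1$.

For the other eight families, take the negative section $\sigma$ and a fibre $f$ of $\mathbb F_6$, and a general curve $C\in|-K-\sigma-f|$. Blow up $f\cap C$. Then blow up one general point of $f$, one of the exceptional curve, and $m\le7$ of $C$. We obtain an anticanonical cycle formed by a chain $(6,2,2)$ and the curve $C$, with $C^2=7-m$. By Lemma 6.1 there is a del Pezzo surface of degree $8-m$ whose only singular point is the T-singularity $\frac1{16}(1,3)$, of index four. By Theorem A it is smoothable, and for $m=0$ the smoothing must be $\mathbb F_1$.

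(2) By the proof of Proposition 2.1, a singular point of $X$ that is not a T-singularity contributes exactly one point to the basket. By Theorem 1.1(1), the basket has at most three points, and it has three only for No. 9.

By Kawamata–Viehweg vanishing, $h^0(-K)$ is constant in a family. By (2), it vanishes only for No. 9. A toric surface has a non-zero anticanonical section, so this family contains none. ∎
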